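\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\KK}{\mathbb K}
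\newcommand{\bS}{\mathbb S}
\newcommand{\Car}{\mathsf C}
\newcommand{\oJ}{\overline J}
\newcommand{\oP}{\overline P}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\el}{ell}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Lagrangians in Hitchin systems]{Kodaira Vanishing and Fourier--Mukai Transforms of Lagrangians in Hitchin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausel--Hitchin and Fang computed the mirrors of certain upward flows, which are Lagrangians finite over the Hitchin base. We study arbitrary smooth algebraic Lagrangians in the moduli space of Higgs bundles. In coprime rank and degree, we show that Kodaira vanishing holds on them with half of the canonical class, over the entire Hitchin base. We deduce that over the elliptic locus, singular fibers included, the mirror of a half-canonical bundle on any such Lagrangian is a perverse coherent sheaf. The proofs use quantization in characteristic $p$.
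\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}
Let $C$ be a smooth complex projective curve of genus $g\ge2$. Let $h:M_{r,d}\to A$ be the Hitchin system \cite{Hi} for semistable Higgs bundles of rank $r$ and degree $d$, and put $n=\dim A$. Kapustin and Witten \cite{KW} predict that mirror symmetry takes branes on complex Lagrangians to hyperholomorphic objects. Mirror symmetry is realized by a Fourier--Mukai transform over the smooth fibers \cite{DP}, and more generally over the locus $A^{\el}$ of integral spectral curves \cite{Ar}.

Hausel and Hitchin \cite{HH} tested this prediction on the very stable upward flows $W_\delta^+$ of type $(1,\dots,1)$, over a dense open set of smooth fibers. Fang \cite{Fan} carried their computation across the singular fibers. The mirror of $W_\delta^+$ is a vector bundle, and the reason is that $W_\delta^+\to A$ is finite and flat.

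Many Lagrangians of interest are not finite over $A$. Examples are the moduli space of stable bundles, the moduli spaces of $U(a,b)$-Higgs bundles, and the smooth Hitchin fibers. Their mirrors are a priori complexes with cohomology in many degrees. In this paper we prove vanishing theorems which control these complexes for every smooth Lagrangian.

\subsection{Lagrangians and Poincar\'e sheaves}
Let $B\to A$ be \'etale, and put $X=M_{r,d}\times_AB$. We assume that either $\gcd(r,d)=1$, or $B$ maps into $A^{\el}$. Then $X$ is smooth of dimension $2n$, with symplectic form $\omega=d\alpha$, where $\alpha$ is the Liouville form. The map $h:X\to B$ is flat and projective. We often write line bundles additively, and $\equiv$ denotes numerical equivalence.

\begin{definition}
A \emph{smooth Lagrangian} is a finite unramified morphism $f:L\to X$, with $L$ smooth of pure dimension $n$ and $f^*\omega=0$. A line bundle $D$ on $L$ is \emph{positive} (resp.\ \emph{balanced}) if $2D-K_L$ is ample (resp.\ numerically trivial) on every fiber $L_b$ of $L\to B$.
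\end{definition}

We do not ask $L$ to be $\mathbb G_m$-invariant, nor $f^*\alpha$ to be exact. Every square root of $K_L$ is balanced. If $L$ is finite over $B$, as $W_\delta^+$ is, then every line bundle is both positive and balanced.

Suppose that $B$ maps into $A^{\el}$. After passing to an \'etale cover of $B$, we identify $X$ with the degree zero compactified Jacobian $\oJ$ of the spectral curves. Let $\oP$ be Arinkin's sheaf on $X\times_B\oJ$, and let $S:D^b(X)\to D^b(\oJ)$ be its Fourier--Mukai transform. The twisted kernels of \cite{Fan} are \'etale locally of this form, up to line bundles which are numerically trivial on the fibers.

\subsection{Main results}
Our first result replaces $K_L$ by $\frac12K_L$ in the relative Kodaira vanishing theorem.

\begin{theorem}\label{main1}
Let $f:L\to X$ be a smooth Lagrangian and $D$ a positive line bundle on $L$. Then
\[R^q(h\circ f)_*D=0\qquad\text{for all }q>0.\]
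\end{theorem}

When $\gcd(r,d)=1$ we may take $B=A$, so the nilpotent cone is included, and the conclusion reads $H^q(L,D)=0$. The constant $\frac12$ cannot be lowered. Indeed, for $r=1$ let $L\subset T^*\mathrm{Jac}(C)$ be the conormal bundle of $C$, and let $D$ be the pullback of $K_C$. Then $K_L=2D$ is relatively ample, but $H^1(L,D)\supset H^1(C,K_C)\ne0$.

Our second result describes the mirrors. For $\cF\in D^b(\oJ)$, put
\[V^q(\cF)=\{y\in\oJ: H^q(\cF\Lt k(y))\neq0\}.\]
We call $\cF$ a \emph{perverse coherent sheaf} if $\codim V^q(\cF)\ge2|q|$ for all $q$. Equivalently, both $\cF$ and its derived dual satisfy $\codim\Supp\cH^q\ge2q$.

\begin{theorem}\label{main2}
Suppose that $B$ maps into $A^{\el}$, and let $f:L\to X$ be a smooth Lagrangian.
\begin{enumerate}
\item If $D$ is positive, then $S(f_*D)$ is a coherent sheaf, placed in degree $0$.
\item If $D$ is balanced, then $S(f_*D)$ is a perverse coherent sheaf. More precisely, $V^q(S(f_*D))$ has codimension at least $|q|$ in every fiber of $\oJ\to B$, and its image has codimension at least $|q|$ in $B$.
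\end{enumerate}
\end{theorem}

In particular, the mirror of a balanced line bundle is a vector bundle, possibly zero, away from codimension two. The bound for $q=\pm n$ is attained when $L$ is a smooth fiber. Part (1) has the following version over the entire base.

\begin{corollary}\label{main3}
Let $T\to B$ be flat of finite type, and let $P$ be a line bundle on $X\times_BT$ which is numerically trivial on the fibers over $T$. If $D$ is positive, the transform of $f_*D$ with kernel $P$ is a coherent sheaf on $T$.
\end{corollary}

This applies to the Poincar\'e bundle over the identity component of the Picard scheme of the spectral curves, including the nonreduced ones. We do not prove Theorem \ref{main2}(2) outside the elliptic locus, and we do not construct hyperholomorphic structures on the mirrors.

\subsection{Method and earlier work}
Theorem \ref{main2}(2) is a generic vanishing theorem in the sense of Green--Lazarsfeld \cite{GL}. Its closest model is the work of Popa--Schnell \cite{PS} on Hodge modules on abelian varieties, which concerns $\mathbb G_m$-invariant Lagrangians in a trivial abelian fibration. To pass from Theorem \ref{main1} to Theorem \ref{main2}(2), we use Hacon's idea \cite{Ha} of testing against the transform of a very negative line bundle. The role of $\frac12K_L$ is familiar from deformation quantization \cite{DS,BGKP}.

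Modulo a large prime $p$, the sheaf $\cO_X$ deforms to an Azumaya algebra $\cA$ on the Frobenius twist of $X$. We split $\cA$ on a thickening of $f(L)\cup X_b$. Sheaves on $L$ and on $X_b$ then become $\cA$-modules, and we degenerate these back to sheaves on $X$. This operation multiplies $D-\frac12K_L$ by $p$, keeps semistable sheaves on $X_b$ in a bounded family, and can only increase cohomology. Serre vanishing finishes the proof.

The strategy descends from Deligne--Illusie--Raynaud \cite{DI}, and more directly from Arapura's proof of Kodaira--Saito vanishing \cite{Ara} by the Higgs--de Rham flow \cite{LSZ2,La3}. Our splitting uses the Frobenius lifts and exponentials of Ogus--Vologodsky \cite{OV} and Lan--Sheng--Zuo \cite{LSZ1}. Splittings along Hitchin fibers appear in \cite{BB,Gr}. Quantizations modulo $p$ of exact and of restricted Lagrangians are studied in \cite{Do,Mun}.

\section{Background}

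\subsection{The Hitchin system}\label{sec:hitchin}
Our statements are \'etale local on $B$, so we take $B$ affine and connected. We may also assume $\gcd(r,d)=1$. Indeed, \'etale locally on $A^{\el}$ there is a section $\sigma$ of the smooth locus of the spectral curve lying over a fixed point of $C$. Twisting by $\cO(-\sigma)$ is an isomorphism which lowers $d$ by one. It replaces $(E,\phi)$ by a Hecke transform $E_1\subset E$ at that point. A tangent vector gives a class in $H^1$ of the sheaf of endomorphisms preserving $E_1\subset E$, and both Liouville forms are the pairing of this class with $\phi$. So the isomorphism is symplectic.

Write $M=M_{r,d}$. The usual Quot scheme construction gives a smooth variety $Y$ with an action of a projective linear group $G$. It parametrizes vector bundles together with a basis of sections of a large twist. The stable Higgs bundles form an open subset $U$ of the zero locus of the moment map $T^*Y\to\mathfrak g^*$, and $\pi:U\to M$ is a principal $G$-bundle. The moment map is smooth along $U$, and $\alpha$ is induced by the Liouville form of $T^*Y$.

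Let $N$ be the moduli space of stable bundles. The complement of $T^*N$ in $M$ has codimension at least two. For $(g,r)\ne(2,2)$ this is \cite[Theorem II.6]{Fal}. For $(g,r)=(2,2)$, the complement is the attracting set of a three-dimensional fixed component, so it has codimension $n-3=2$.

Every fiber $X_b$ is isotropic. To see this, take a curve through $b$ meeting the locus of smooth fibers, with local parameter $t$. The form $\omega\wedge dt/t$ vanishes on the normalization of its preimage, and so do its residues. Recall also that subvarieties of isotropic varieties are isotropic \cite[Proposition 1.3.30]{CG}.

\begin{fact}[{\cite{AIK}, \cite[Theorems A and C, \S6]{Ar}, \cite{Es}}]\label{arinkin}
Suppose that $B$ maps into $A^{\el}$. The fibers $\oJ_b$ are integral. The sheaf $\oP$ is flat over both factors, each $\oP_y$ is a Cohen--Macaulay sheaf of rank one on the corresponding fiber $X_b$, and $\oP_y=\cO_{X_b}$ on the zero section. Locally on $B$, the derived dual of $\oP$ is $(\mathrm{id}\times\iota)^*\oP$, where $\iota$ is the duality involution. The transform $S_b$ on each fiber is an equivalence, whose inverse has kernel $\oP^\vee[n]$. The theta line bundle $\Theta$ is relatively ample, and is a principal polarization on the smooth fibers.
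\end{fact}

\subsection{Reduction modulo $p$}
From now on we fix a smooth Lagrangian $f:L\to X$, a point $b\in B$, and a point $b_0$ with $X_{b_0}$ smooth. We spread these out over a smooth finitely generated $\mathbb Z$-algebra $\bS\subset\mathbb C$, together with the finitely many other objects over $\mathbb C$ chosen below.

The phrase ``for $p\gg0$'' means the following. After shrinking $\Spec\bS$, the statement holds at every point $\bS\to k=\overline{\mathbb F}_p$ with $p$ large enough. Such a point lifts to the Witt vectors $\mathrm W(k)$. We keep the same names for the reductions. Let $\KK$ be an algebraic closure of $k((\hbar))$.

We write $T'$ for the Frobenius twist of a scheme $T$, and likewise for sheaves. The relative Frobenius is $F:T\to T'$. Let $T$ be smooth and $\cU$ a vector bundle on it. Then $F^*F_*\cU$ has a filtration whose associated graded is $\cU$ tensored with the $p$-truncated symmetric algebra of $\Omega^1_T$. Hence
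\begin{equation}\label{eq:det}
F^*\det F_*\cU=p^{\dim T}\Bigl(\det\cU+\operatorname{rk}\cU\cdot\tfrac{p-1}2K_T\Bigr).
\end{equation}

Over a perfect field, $\Car$ denotes the $p^{-1}$-linear Cartier operator on closed forms. A flat connection \emph{has $p$-curvature $\tau$}, for a one-form $\tau$, if $\nabla_v^p-\nabla_{v^p}=\tau(v)^p$ for all vector fields $v$. If $\beta$ is closed, then $d+\beta$ has $p$-curvature $\beta-\Car\beta$.

\subsection{Semistable sheaves on a fiber}
Fix an ample line bundle on a projective compactification of $X$. If a sheaf with proper $n$-dimensional support has Hilbert polynomial $a_0t^n+a_1t^{n-1}+\cdots$, its slope is $\mu=a_1/a_0$. By \emph{semistable} we mean pure and $\mu$-semistable.

\begin{definition}
A coherent sheaf $\cG$ on $X$ is \emph{admissible} if it is semistable, is set-theoretically supported on $X_b$, and satisfies
\begin{equation}\label{eq:class}
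\chi(\cG\otimes\cU)=\chi(\cU|_{X_{b_0}})\qquad\text{for every vector bundle $\cU$ on $X$.}
\end{equation}
\end{definition}

We use this definition over any algebraically closed field, and also on $X'$. It is preserved by field extension, as one sees by specializing $\cU$.

\begin{lemma}\label{lem:admissible}
For $p\gg0$, every numerically trivial line bundle on the scheme $X_b$ is admissible. If $B$ maps into $A^{\el}$, so is $\oP_y$ for every geometric point $y$ of $\oJ_b$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:class} holds for $\cO_{X_b}$ and for $\oP_y$ by flatness. The sheaf $\oP_y$ is torsion free of rank one on an integral scheme, so it is semistable. Numerically trivial twists do not change Euler characteristics. It remains to show that $\cO_{X_b}$ is semistable. It is pure, and its slope is $0$.

Let $\mathcal I\subset\cO_{X_b}$ be a subsheaf of maximal slope. We have $\chi(F^*\mathcal I'(pt))=\chi(\mathcal I'(t)\otimes F_*\cO_X)$, and $\det F_*\cO_X$ is torsion by \eqref{eq:det}. Comparing the two leading coefficients gives $\mu(F^*\mathcal I')=p\,\mu(\mathcal I)$. Since $F$ and $h$ are flat, $F^*\mathcal I'$ is a subsheaf of $F^*\cO_{X_b'}$, and the latter is an iterated extension of copies of $\cO_{X_b}$. Thus $p\,\mu(\mathcal I)\le\mu(\mathcal I)$, and $\mu(\mathcal I)\le0$.
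\end{proof}

\begin{fact}[{\cite{La1,La2}, \cite[\S9.6]{Kl}}]\label{bounded}
On the geometric fibers of a projective $\bS$-scheme, the semistable sheaves with a fixed Hilbert polynomial form a bounded family. So do the numerically trivial line bundles. On an integral projective variety of dimension $n\ge2$ with ample class $H$, a line bundle $\Delta$ with $\Delta H^{n-1}=\Delta^2H^{n-2}=0$ is numerically trivial.
\end{fact}

Thus the admissible sheaves, in all characteristics together, form a bounded family. They all live on a fixed thickening of $X_b$.

We also get a \emph{uniform Serre theorem}. Fix a bounded family of sheaves on the fibers of a projective $\bS$-scheme, a line bundle $H_0$, and an ample line bundle $H$. Then for $t$ large, the twist of any member of the family by any line bundle numerically equivalent to $H_0+tH$ is globally generated and has no higher cohomology.

\section{Connections along isotropic subvarieties}

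Let $Z=f(L)\cup X_b\cup X_{b_0}$, with its reduced structure. Choose a composite $\rho:V\to X$ of blow-ups with smooth centers lying over $Z$, such that the ideal of $Z$ becomes invertible and $E=\rho^{-1}(Z)_{\mathrm{red}}$ is a simple normal crossing divisor. There is an effective divisor $E_1$ with support $E$ such that $-E_1$ is $\rho$-ample. Replacing it by a multiple, we have
\begin{equation}\label{eq:rho}
R^q\rho_*\cO_V(-sE_1)=0\qquad(q>0,\ s\ge0).
\end{equation}
By Castelnuovo--Mumford regularity, this persists for $p\gg0$. Let $Z_s\subset X$ be defined by the ideal $\rho_*\cO_V(-sE_1)$. These subschemes are cofinal among the thickenings of $Z$, and $\rho_*\cO_{sE_1}=\cO_{Z_s}$. The purpose of this section is to prove the following.

\begin{proposition}\label{connection}
Fix $s\ge1$. For $p\gg0$ and every $t\in\KK$, there is a numerically trivial line bundle $\ell$ on $F^{-1}(Z_s')_\KK$ which, as a sheaf on $X_\KK$, has a flat connection with $p$-curvature $t\alpha$.
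\end{proposition}

\subsection{Closed forms}
Choose a smooth projective compactification $\overline V$, with boundary $\partial$, such that $\overline E+\partial$ has simple normal crossings. Let $I$ be the ideal of $\overline E$. By logarithmic forms on $\overline E$ we mean sections of
\[\Omega^\bullet_{\overline V}(\log\partial)\big/I\,\Omega^\bullet_{\overline V}(\log(\overline E+\partial)),\]
and by forms on $E$ we mean sections of this complex over $E$. Such a form is determined by its restrictions to the components. The Cartier isomorphism holds for this complex, since it holds for the numerator and the denominator. As $Z$ is isotropic, $\rho^*\alpha$ restricts to a closed form on $E$.

In the next lemma, $T\subset\overline T$ is either $E\subset\overline E$, or a smooth complex variety with a normal crossing compactification.

\begin{lemma}\label{lem:cartier}
Let $\theta$ be a closed one-form on $T$, defined over $\mathbb C$, and let $\{\overline T_i\}$ be a finite affine cover of $\overline T$.
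\begin{enumerate}
\item We can write $\theta=\theta_i+dz_i$ on $T\cap\overline T_i$, where $\theta_i$ is a closed logarithmic form on $\overline T_i$, and $z_i-z_j$ is regular on $\overline T_i\cap\overline T_j$.
\item For $p\gg0$ and $t\in\KK$, there is a closed logarithmic form $a$ on $\overline T_\KK$ with $\Car(t\theta+a)=a$. Its coordinates in a $k$-basis of the global logarithmic forms have absolute value at most $\max(1,|t|^{1/p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithmic complex on $\overline T$ and the de Rham complex on $T$ have the same hypercohomology. For smooth $T$ this is due to Grothendieck and Deligne, and for $E$ it follows by resolving both complexes by the strata. Comparing \v Cech representatives of the class of $\theta$ gives (1).

Global logarithmic forms are closed in characteristic zero, hence for $p\gg0$. They form a finite-dimensional space preserved by $\Car$, and this space contains $\Car\theta=\Car\theta_i$. Since $\Car$ is $p^{-1}$-linear and $\KK$ is algebraically closed, $1-\Car$ is surjective on this space. So we can solve $a-\Car a=t^{1/p}\Car\theta$. The bound follows from $|\Car a|\le|a|^{1/p}$.
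\end{proof}

\subsection{Proof of Proposition \ref{connection}}
Choose $m$ with $sE_1\le mE$. We may assume that $p>m$, and that the maps
\begin{equation}\label{eq:lifting}
H^1(\cO_{m\overline E})\to H^1(\cO_{\overline E}),\qquad H^1(V_{\mathrm W(\KK)},I/I^m)\to H^1(V_\KK,I/I^m)
\end{equation}
are surjective. The first is surjective over $\mathbb C$, because the surjection $H^1(\overline E,\mathbb C)\to H^1(\cO_{\overline E})$ of Hodge theory factors through it. For the second, the cohomology groups of $I/I^m$ are finite $\cO(B)$-modules. By generic freeness we may assume that they commute with base change from $\bS$. Put $\tau=t\rho^*\alpha$.

\emph{Step 1: Frobenius lifts.} Cover $\overline V$ by finitely many affine charts with \'etale coordinates adapted to $\overline E+\partial$. On the $p$-adic completion of the $i$-th chart over $\mathrm W(\KK)$, let $\varphi_i$ be the lift of absolute Frobenius which raises the coordinates to the $p$-th power. Modulo $p$, we get $p$-linear operators on one-forms
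\[\zeta_i=\varphi_i^*/p,\qquad \kappa_{ij}(du)=(\varphi_i^*\tilde u-\varphi_j^*\tilde u)/p,\]
where $\tilde u$ is a lift of $u$. As in \cite{DI}, they extend to logarithmic forms, $\zeta_i$ takes values in closed forms, and
\[\Car\zeta_i=\mathrm{id},\qquad\zeta_i-\zeta_j=d\kappa_{ij},\qquad\kappa_{ij}+\kappa_{jl}=\kappa_{il}.\]
If a form $\gamma$ on a chart of $V$ restricts to zero on $E$, then $\zeta_i\gamma\in I^{p-1}\Omega^1_V$ and $\kappa_{ij}\gamma\in I^p$. The operators also act on logarithmic forms on $\overline E$.

\emph{Step 2: local connections.} Apply Lemma \ref{lem:cartier} to $\theta=\rho^*\alpha|_E$. The closed logarithmic forms $t\theta_i+a$ and $\zeta_ia$ both have image $a$ under $\Car$. So they differ by the differential of a regular function on the $i$-th chart of $\overline E$. Adding $tz_i$ to this function, we get functions $\bar e_i$ on the charts of $E$ with
\[\tau|_E+a=\zeta_ia+d\bar e_i,\]
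and each $\bar e_i-\bar e_j$ is regular along $\partial$. The function $\kappa_{ij}a+\bar e_i-\bar e_j$ is closed, so it equals $\bar g_{ij}^{\,p}$, where $(\bar g_{ij})$ is a cocycle with values in $\cO_{\overline E}$. By \eqref{eq:lifting}, it lifts to a cochain $(g_{ij})$ whose coboundary $\delta g$ lies in $I^m$.

On the $i$-th chart of $V$, lift $a$ to a form $\gamma_i$ and $\bar e_i$ to a function $e_i$. Define
\[a_i=\zeta_i\gamma_i+de_i-\tau,\qquad\beta_i=\zeta_ia_i+de_i,\qquad\nu_{ij}=\kappa_{ij}a_j+e_i-e_j-g_{ij}^p.\]
Then $a_i$ restricts to $a$ on $E$, and $\nu_{ij}\in I$. The form $\beta_i$ is closed, and
\begin{equation}\label{eq:pcurv}
\beta_i-\Car\beta_i=\beta_i-a_i=\tau+\zeta_i(a_i-\gamma_i)=\tau\pmod{I^m}.
\end{equation}
So $d+\beta_i$ has $p$-curvature $\tau$ on $\cO/I^{pm}$.

From the definitions, $\beta_i-\beta_j=d\nu_{ij}+\zeta_i(a_i-a_j)$. The last term lies in $I^m\Omega_V^1$, so \eqref{eq:pcurv} gives $a_i-a_j=d\nu_{ij}$ modulo $I^m$. We also have $(\delta\nu)_{ijl}=\kappa_{ij}(a_j-a_l)-(\delta g)_{ijl}^p$. Since $\zeta_i$ and $\kappa_{ij}$ are $p$-linear, we obtain
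\begin{equation}\label{eq:glue}
\beta_i-\beta_j=d\nu_{ij}+\zeta_i(d\nu_{ij}),\qquad(\delta\nu)_{ijl}=\kappa_{ij}(d\nu_{jl})\pmod{I^{pm}}.
\end{equation}

\emph{Step 3: gluing.} By \eqref{eq:glue}, $\nu$ is a cocycle modulo $I^m$. By \eqref{eq:lifting}, it has a lift $\tilde\nu_{ij}\in I$ over $\mathrm W(\KK)$ with $\delta\tilde\nu\in I^m$. In the $(p,I)$-adic completion, put
\[u_{ij}=\exp\Bigl(\sum_{e\ge0}p^{-e}(\varphi_i^*)^e\,\tilde\nu_{ij}\Bigr).\]
We have $\varphi_i^*(u_{ij})/u_{ij}^p=\exp(-p\tilde\nu_{ij})\in1+pI$. So $u_{ij}$ is integral, by the Dieudonn\'e--Dwork lemma, that is, by induction on the powers of $I$. Only the terms $e=0,1$ matter modulo $I^{pm+1}$. The first congruence in \eqref{eq:glue} therefore gives $d\log u_{ij}=\beta_i-\beta_j$ modulo $(p,I^{pm})$.

Since $\varphi_i^*(\delta\tilde\nu)\in I^{pm}$, we have modulo $I^{pm}$
\[u_{ij}u_{jl}u_{il}^{-1}=\exp(w),\qquad w=(\delta\tilde\nu)_{ijl}-(\varphi_i^*-\varphi_j^*)\tilde\nu_{jl}/p.\]
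By the second congruence in \eqref{eq:glue}, $w\in pI+I^{pm}$. So $(u_{ij})$ is a cocycle modulo $(p,I^{pm})$. It glues the connections $d+\beta_i$ to a line bundle $\tilde\ell$ on $pmE$ with $p$-curvature $\tau$. The restriction of $\tilde\ell$ to $E$ is trivial.

\emph{Step 4: descent to $X$.} \'Etale locally on $X'$, there is a closed form $\beta$ with $\beta-\Car\beta=t\alpha$. By Cartier descent, on $psE_1$ we can write $\tilde\ell=\rho^*(\cO,d+\beta)\otimes F^*Q$, where $Q$ is a numerically trivial line bundle on $sE_1'$.

We claim that $Q$ is trivial over each complete local ring $\widehat\cO$ of $X'$. By \eqref{eq:rho} and the Grothendieck existence theorem, $Q$ extends to $V'\times_{X'}\Spec\widehat\cO$. This scheme is obtained from a regular local scheme by blowing up regular centers. A line bundle of degree zero on all contracted curves descends through each blow-up, which proves the claim.

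So $\rho'_*Q$ is a line bundle on $Z_s'$ whose pullback is $Q$. The connections $(\cO,d+\beta)\otimes F^*\rho'_*Q$ pull back to $\tilde\ell$. They glue because $\rho_*\cO_{sE_1}=\cO_{Z_s}$. The result $\ell$ is numerically trivial, since its pullback to $E$ is trivial. \qed

\section{Quantization and lattices}

Throughout this section $p\gg0$.

\subsection{Construction of the algebra}\label{sec:algebra}
We use quantum Hamiltonian reduction, following \cite{BFG}. Let $\cD$ be the Rees algebra, with parameter $\hbar$, of the crystalline differential operators on the line bundle $\frac{1-p}2K_Y$. By \cite{BMR}, it is a locally free algebra on $T^*Y'\times\mathbb A^1$. It equals $F_*\cO_{T^*Y}$ at $\hbar=0$, and it is Azumaya where $\hbar\ne0$. The quantum moment map $\hat\mu:\mathfrak g\to\cD$ satisfies
\begin{equation}\label{eq:moment}
[\hat\mu(z),u]=\hbar\,z\cdot u,\qquad\hat\mu(z)^p-\hbar^{p-1}\hat\mu(z^{[p]})=\mu'(z),
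\end{equation}
where $\mu'$ is the moment map of $T^*Y'$. So $\cD/\cD\hat\mu(\mathfrak g)$ is a sheaf on $\mu'^{-1}(0)\times\mathbb A^1$. Let $\mathcal Q$ be its restriction to $U'\times\mathbb A^1$.

Let $G_1\subset G$ be the Frobenius kernel. The algebra $\mathcal Q^{G_1}$ is equivariant for $G/G_1=G'$. It descends to an algebra $\cA$ on $M'\times\mathbb A^1$. If $\lambda$ is a $G$-equivariant line bundle on $Y$, then $(\lambda\otimes_{\cO_Y}\mathcal Q)^{G_1}$ descends in the same way to a right $\cA$-module $\cA_\lambda$.

\begin{lemma}\label{lem:algebra}
The algebra $\cA$ is locally free of rank $p^{2n}$. It equals $F_*\cO_M$ at $\hbar=0$, and it is Azumaya where $\hbar\ne0$. The module $\cA_\lambda$ is locally projective, and $\cA_\lambda/\hbar$ is the line bundle on $M$ induced by $\lambda$.
\end{lemma}

\begin{proof}
Everything is $\mathbb G_m$-equivariant. Since $h$ is proper, a nonempty invariant closed subset of $M'\times\mathbb A^1$ meets $\hbar=0$. So open conditions can be checked along $\hbar=0$.

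Modulo $\hbar$, the Chevalley--Eilenberg complex $\cD\otimes\bigwedge^\bullet\mathfrak g$ is the Koszul complex of a regular sequence. Hence $\mathcal Q$ has no $\hbar$-torsion and $\mathcal Q/\hbar=F_*\cO_U$. In particular $\mathcal Q$ is locally free. Now $U\to M\times_{M'}U'$ is a $G_1$-torsor. So $F_*\cO_U$ has no higher $G_1$-cohomology, and its invariants are $\pi'^*F_*\cO_M$. By Nakayama's lemma $H^1(G_1,\mathcal Q)=0$, so taking invariants commutes with reduction modulo $\hbar$. The same argument applies to $\lambda\otimes\mathcal Q$. Finally, $\mathcal Q^{G_1}=\mathcal End_\cD(\mathcal Q)^{\mathrm{op}}$ by \eqref{eq:moment}, and this is Azumaya wherever $\cD$ is.
\end{proof}

We use the same letters for the pullbacks to $X'$. Recall that $\hbar$ is an invertible element of $\KK$. Let $\cB$ be the quotient of the crystalline differential operators on $M_\KK$ whose modules are the connections with $p$-curvature $\alpha/\hbar$. It is an Azumaya algebra of degree $p^{2n}$ on $M'_\KK$.

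\begin{lemma}\label{lem:morita}
There is a Morita equivalence between $\cB$ and $\cA_\KK$, given by a bimodule $\cP$ on $M'_\KK$ whose determinant is torsion.
\end{lemma}

\begin{proof}
On $T^*N'$, the algebra $\cA_\KK$ is that of differential operators on $\frac{1-p}2K_N$. So $K_N^{\otimes(p-1)/2}\otimes_{\cO_N}\cA_\KK$ has a flat connection on $N$ which commutes with the right action of $\cA_\KK$. Pull it back to $T^*N$. Then $\cO_{T^*N'}$ acts horizontally in two ways, through $p$-th powers and through the center of $\cA_\KK$. Let $\cP_0$ be the largest quotient on which the two actions agree.

Then $\cP_0$ is a vector bundle of rank $p^n$ on $T^*N$ with $p$-curvature $\alpha/\hbar$. Its associated graded for the order filtration is the pullback of $K_N^{\otimes(p-1)/2}$ tensored with the truncated symmetric algebra of $T_N$. So $\det\cP_0$ is trivial. The bimodule $F_*\cP_0$ has rank $p^{3n}$, hence splits $\cB\otimes\cA_\KK^{\mathrm{op}}$. Its determinant is torsion by \eqref{eq:det}. Restriction from $M'$ to $T^*N'$ is injective on Brauer groups and bijective on Picard groups, so this splitting extends to $M'$ and still has torsion determinant.
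\end{proof}

\subsection{The splitting bundle}
We first choose a thickening of $Z$ large enough to compute derived tensor products. Take $s_0$ such that $Z_{s_0}$ contains the scheme $X_b$. By the Artin--Rees lemma, for $q>0$ the inverse systems
\[\mathcal Tor_q^X(\cO_{Z_s},f_*\cO_L),\qquad\mathcal Tor_q^X(\cO_{Z_s},\cO_{X_b})\]
are pro-zero. Choose $s_2>s_1>s_0$ so that each of the transitions $s_2\to s_1$ and $s_1\to s_0$ is a composite of $2n$ transitions which vanish on all of these sheaves. We make this choice over $\mathbb C$, and it remains valid for $p\gg0$.

\begin{lemma}\label{lem:tor}
Work on $X'_\KK$. Let $\cC$ be either $\cO$ or $\cA_\KK$, and let $\cC_s$ be its restriction to $Z_s'$. Let $\cN$ be a right and $\cM$ a left coherent $\cC_{s_0}$-module. Suppose that, as an $\cO$-module, $\cM$ is locally a sum of copies of $f'_*\cO_{L'}$ or of $\cO_{X_b'}$. Then
\[H^q(\cN\Lt_\cC\cM)\cong\operatorname{im}\bigl(H^q(\cN\Lt_{\cC_{s_2}}\cM)\to H^q(\cN\Lt_{\cC_{s_1}}\cM)\bigr).\]
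\end{lemma}

\begin{proof}
The fiber of $\cC_s\Lt_\cC\cM\to\cM$ has cohomology sheaves $\mathcal Tor_q(\cO_{Z_s'},\cM)$ for $1\le q\le2n$. Between complexes of this amplitude, a composite of $2n$ maps which vanish on cohomology sheaves is zero. Applying $\cN\Lt_{\cC_s}-$, we get compatible triangles
\[\Phi_s\to\cN\Lt_\cC\cM\to\cN\Lt_{\cC_s}\cM\]
in which $\Phi_{s_1}\to\Phi_{s_0}$ and $\Phi_{s_2}\to\Phi_{s_1}$ are zero. The first vanishing shows that $H^q(\cN\Lt_\cC\cM)$ injects into the group at level $s_1$. The second shows that its image is the image of the group at level $s_2$.
\end{proof}

Apply Proposition \ref{connection} with $s=s_2$ and $t=1/\hbar$. Then $F_*\ell$ splits $\cB$ on $Z_{s_2}'$. By Lemma \ref{lem:morita}, we get a vector bundle $\cE$ of rank $p^n$ on $(Z_{s_2}')_\KK$ with
\begin{equation}\label{eq:E}
\cA_\KK|_{Z'_{s_2}}=\mathcal End(\cE),\qquad\cP|_{Z'_{s_2}}=F_*\ell\otimes\cE^\vee.
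\end{equation}
Since $\ell$ is numerically trivial, every coherent sheaf $\cH$ on $Z_{s_2}'$ with proper support satisfies
\begin{equation}\label{eq:ell}
\chi(F_*\ell\otimes\cH)=\chi(F^*\cH)=\chi(F_*\cO_X\otimes\cH).
\end{equation}
Applying this to curves, and using \eqref{eq:det} and \eqref{eq:E}, we see that $\det\cE$ is numerically trivial.

Any coherent $\cA_\KK$-module is defined over a finite extension of $k((\hbar))$. Let $R$ be its ring of integers, which we enlarge freely, and let $\varpi$ be a uniformizer. A \emph{lattice} is an $R$-flat coherent $\cA_R$-module with the given generic fiber. Since $\cA_R/\varpi=F_*\cO_X$, the \emph{reduction} of a lattice modulo $\varpi$ is a coherent sheaf on $X$. We use the same terms for modules over the pullback of $\cA$ to $L'$.

\subsection{Lattices on a Lagrangian}

\begin{proposition}\label{lattice1}
Let $D$ be any line bundle on $L_k$. Then $f'^*\cE\otimes D'$ has a lattice whose reduction is a line bundle $D^\dagger$ on $L_k$. On every proper curve in $L_k$,
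\[D^\dagger\equiv D+\tfrac{p-1}2(2D-K_L).\]
The same holds with $X_{b_0}$ in place of $L$.
\end{proposition}

\begin{proof}
\emph{Step 1: a local model on $T^*Y$.} The variety $\widetilde L=L\times_MU$ is an immersed Lagrangian in $T^*Y$. Over $\mathbb C$, cover it by finitely many connected affine charts, each with Darboux coordinates $(x_i,\xi_i)$ on $T^*Y$ such that the $x_i$ are \'etale on $\widetilde L$. These are obtained from cotangent coordinates $(y_i,\eta_i)$ by replacing some pairs with $(\eta_i,-y_i)$. This substitution is an automorphism of the Weyl algebra. So on a chart, $\cD$ is generated over its center by elements $\hat x_i,\hat\xi_i$ satisfying the Weyl relations $[\hat\xi_i,\hat x_j]=\hbar\delta_{ij}$, whose $p$-th powers are the coordinates on $T^*Y'$.

The form $\theta=\sum\xi_i\,dx_i$ is closed on the chart of $\widetilde L$. Take $a$ as in Lemma \ref{lem:cartier}(2), with $t=1/\hbar$. Then $\hbar a$ is defined over $R$ and vanishes modulo $\varpi$. Let $\hat x_i$ act on $\cO_{\widetilde L}\otimes R$ by $x_i$, and let $\hat\xi_i$ act by
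\[\hbar\,\partial_{x_i}+(\theta+\hbar a)(\partial_{x_i}).\]
The connection $d+\theta/\hbar+a$ is flat with $p$-curvature $\theta/\hbar$, so $\hat\xi_i^p$ acts by $\xi_i^p$. We get a module $\widetilde\cM$ over the pullback of $\cD$ to the chart of $\widetilde L'_R$, with reduction $\cO_{\widetilde L}$.

\emph{Step 2: a local model on $X$.} We claim that the operators $\hat\mu(z)$ on $\widetilde\cM$ are divisible by $\hbar$. Let $v$ be the least valuation of these operators, normalized so that $\hbar$ has valuation $1$. Suppose that $v<1$, and that $\hat\mu(z)$ has valuation $v$. Modulo $\hbar$, it is multiplication by a function on a reduced variety. So $\hat\mu(z)^p$ has valuation $pv$. But $\mu'(z)$ acts by zero, so \eqref{eq:moment} gives $pv\ge p-1+v$. This contradicts $v<1$.

By \eqref{eq:moment}, the operators $\hat\mu(z)/\hbar$ define an action of $G_1$ on $\widetilde\cM$. It makes the reduction an equivariant line bundle on the $G_1$-torsor $\widetilde L\to L\times_{L'}\widetilde L'$. As in Lemma \ref{lem:algebra}, $\widetilde\cM^{G_1}$ is a module over the pullback of $\cA$, and its reduction is a line bundle on $L\times_{L'}\widetilde L'$. Now restrict along \'etale local sections of $\widetilde L'\to L'$. \'Etale locally near the special fiber of $L'_R$, we obtain an $\cA$-module $\cM_0$ which is locally free of rank $p^n$ and whose reduction is a line bundle on $L$.

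\emph{Step 3: the global lattice.} Take any lattice in $f'^*\cE\otimes D'$, and let $\cM$ be its reflexive hull on the regular scheme $L'_R$. Where $\cM_0$ is defined, $\mathcal Hom_\cA(\cM_0,\cM)$ is reflexive of rank one, hence invertible. A local generator $\cM_0\to\cM$ is an isomorphism on the generic fiber, because $\cA$ is Azumaya there. At a generic point of the special fiber it is nonzero modulo $\varpi$, and $\cM_0/\varpi$ is a simple module. So it is injective modulo $\varpi$ at that point, and bijective since the ranks agree. By reflexivity it is an isomorphism. Thus $\cM/\varpi=F_*D^\dagger$ for a line bundle $D^\dagger$.

For a proper curve in $L'_k$, the bundle $\det\cM$ has the same degree on its special and generic fibers. Since $\det\cE\equiv0$, formula \eqref{eq:det} gives $D^\dagger+\frac{p-1}2K_L\equiv pD$.
\end{proof}

\subsection{Lattices on a Hitchin fiber}
The fiber $X_b$ may be singular or nonreduced, so we have no local model on it. We use semistable reduction instead.

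\begin{fact}[{Langton's theorem, \cite[Theorem 2.B.1]{HL}, \cite[\S5]{La3}}]\label{langton}
Let $\cN$ be a coherent $\cA_\KK$-module with projective support $X_b'$ which is semistable with respect to $\cA_\KK$-submodules. Then it has a lattice whose reduction is semistable modulo sheaves of dimension at most $n-2$.
\end{fact}

The proof in \cite{HL} is written for $\cO$-modules. It applies unchanged to modules over a coherent algebra, because the quotients which are modules form a closed subscheme of the Quot scheme.

\begin{proposition}\label{lattice2}
Let $\cG$ be an admissible $\cO_{X_b'}$-module over $\KK$. Then the left module $\cE\otimes\cG$ and the right module $\cE^\vee\otimes\cG$ have lattices whose reductions are admissible sheaves on $X_k$.
\end{proposition}

\begin{proof}
The submodules of $\cE\otimes\cG$ are the sheaves $\cE\otimes\mathcal I$ with $\mathcal I\subset\cG$. Since $\det\cE\equiv0$, we have $\mu(\cE\otimes\mathcal I)=\mu(\mathcal I)$. So $\cE\otimes\cG$ is a semistable module, and likewise for $\cE^\vee\otimes\cG$. In either case, let $\cN$ be a lattice given by Fact \ref{langton}.

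Let $\cN^+\subset\cN[1/\varpi]$ consist of the sections whose image modulo $\cN$ has support of dimension less than $n$. It is coherent, because after a finite projection to $\mathbb P^n_R$ it lies in the double dual of $\cN$. By construction its reduction $\cG^\dagger$ is pure. As $\cN/\varpi$ has no subsheaf of dimension $n-1$, the quotient $\cN^+/\cN$ has dimension at most $n-2$. So $\cG^\dagger$ is semistable.

It remains to check \eqref{eq:class}. The class $e=[F_*\cO_X]$ has nonzero rank, so it is invertible in $K_0(X'_\KK)_{\mathbb Q}$. By \eqref{eq:E} and \eqref{eq:ell}, for a vector bundle $\cU$ on $X_k$ we have
\[\chi(\cE^\vee\otimes\cG\otimes\cU')=\chi\bigl(\cG\otimes[\cP]\,e^{-1}\,[\cU']\bigr).\]
Since $(F_*\ell)^\vee=F_*\ell^{-1}$, the same holds with $\cE$ and $\cP^\vee$ in place of $\cE^\vee$ and $\cP$. As $\cG$ is admissible, these numbers do not change if we replace $\cG$ by $\cO_{X'_{b_0}}$.

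On the abelian variety $X_{b_0}$, Proposition \ref{lattice1} degenerates $\cE$ to the Frobenius pushforward of a numerically trivial line bundle. The dual of such a pushforward is of the same form. So both numbers equal $\chi(F^*\cU'|_{X_{b_0}})$. By flatness of the lattice,
\[\chi(\cG^\dagger\otimes F^*\cU')=\chi(F^*\cU'|_{X_{b_0}}).\]
Finally, $\cU\mapsto F^*\cU'$ is the $p$-th Adams operation, which is bijective on $K_0(X_k)_{\mathbb Q}$.
\end{proof}

\section{Proof of Main Theorems}

\subsection{Kodaira vanishing}

\begin{proposition}\label{vanishing}
Let $D_0$ be a positive line bundle on $L$, and $H_0$ a relatively ample line bundle on $X$, both defined over $\mathbb C$. For $p\gg0$, every admissible $\cO_{X_b}$-module $\cG$ over $k$ satisfies the following for all $q>0$.
\begin{enumerate}
\item $H^q(X,\cG\Lt f_*D)=0$ for every line bundle $D$ on $L_k$ with $D\equiv D_0$ on $L_b$.
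\item $H^q(X,\cG\otimes H)=0$ for every line bundle $H$ on $X_k$ with $H\equiv H_0$ on $X_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\cN$ be the lattice in $\cE^\vee\otimes\cG'$ given by Proposition \ref{lattice2}, with reduction $\cG^\dagger$. Let $\cM$ be the pushforward to $X'_R$ of the lattice in Proposition \ref{lattice1}. The complex
\[\Gamma=R\Gamma(X'_R,\cN\Lt_{\cA_R}\cM)\]
is bounded above. Its cohomology groups are finite $R$-modules, since $\cN$ has proper support. Its special fiber is
\[\Gamma\Lt_Rk=R\Gamma(L,\mathbf Lf^*\cG^\dagger\otimes D^\dagger).\]
The sheaf $\cG^\dagger$ is admissible. So the cohomology sheaves of $\mathbf Lf^*\cG^\dagger$ lie in a bounded family on a fixed thickening of $L_b$, and this family does not depend on $p$, $\cG$ or $D$. These sheaves sit in degrees $\le0$. On $L_b$ we have $D^\dagger\equiv D_0+\frac{p-1}2(2D_0-K_L)$. By the uniform Serre theorem, $\Gamma\Lt_Rk$ has no cohomology in positive degrees for $p\gg0$. By Nakayama's lemma, neither does $\Gamma$.

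On $Z_{s_2}'$, the bundle $\cE$ gives a Morita equivalence between $\cA_\KK$ and $\cO$. Applying Lemma \ref{lem:tor} to both algebras, we get
\[H^q(\Gamma)\otimes_R\KK\cong H^q(X',\cG'\Lt f'_*D')\otimes_k\KK.\]
This proves (1).

(2) Run the same argument with the right module $\cE^\vee\otimes\cG'\otimes H'$ and the left module $\cE\otimes\cO_{X_b'}$. By Lemma \ref{lem:admissible} and Proposition \ref{lattice2}, they have lattices with reductions $\cG_1\otimes H^{\otimes p}$ and $\cG_2$, where $\cG_1$ and $\cG_2$ are admissible. The sheaves $\mathcal Tor_q(\cG_1,\cG_2)$ lie in a bounded family. We conclude that $(\cG\otimes H)\Lt\cO_{X_b}$ has no cohomology in positive degrees. The equations of $X_b$ act by zero on $\cG$, so the Koszul complex shows that $\cG\otimes H$ is a direct summand of this complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, Theorem \ref{main2}(1) and Corollary \ref{main3}]
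Over $\mathbb C$, let $\cG$ be a numerically trivial line bundle on $X_b$, or one of the sheaves $\oP_y$. Its reductions are admissible by Lemma \ref{lem:admissible}. By Proposition \ref{vanishing}(1) and semicontinuity, $H^q(X,\cG\Lt f_*D)=0$ for $q>0$.

These groups are the cohomology of the derived fibers of $R(h\circ f)_*D$, of $S(f_*D)$, and of the transform in Corollary \ref{main3}. So these three complexes lie in degrees $\le0$. They also lie in degrees $\ge0$, because the kernels are flat over $X$.
\end{proof}

\subsection{A test bundle}
From now on $B$ maps into $A^{\el}$, and $D$ is balanced. On an abelian variety, Hacon's argument controls the transform of a very negative line bundle by means of an isogeny. On a singular fiber, we build the bundle that we need from $\cE$.

Fix a vector bundle $E_0$ on $C$ of rank $r$ and degree $r(g-1)-d$. The line $\det R\Gamma(C,E\otimes E_0)^{-1}$, where $E$ now denotes the varying vector bundle, defines a $G$-equivariant line bundle $\lambda$ on $Y$. The induced bundle on $X$ is numerically $r\Theta$ on the smooth fibers. By flatness and the last part of Fact \ref{bounded}, this holds on every fiber. Choose integers $u,v$ with $ur-vp=1$, and put
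\[\cT=\cA_{u\lambda}\otimes(\Theta')^{\otimes-v},\qquad\cV=\cT_\KK\otimes_{\cA_\KK}\cE.\]
The reduction of $\cT$ is a line bundle $H$ on $X_k$, with $H\equiv\Theta$ on $X_b$ and on $X_{b_0}$. The sheaf $\cV$ is a vector bundle of rank $p^n$ on $Z'_{s_2}$. Let $\cV_b$ be its restriction to $X_b'$. We keep the notation $S_b$, $\oP$ and $\Theta$ on the Frobenius twist. Fact \ref{arinkin} remains valid for $p\gg0$, by spreading out.

\begin{lemma}\label{test1}
For $p\gg0$ and $q>0$, we have $H^q(X',\cV_b\Lt f'_*D')=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tor} with $\cC=\cO$, we may replace this complex by $\cO_{X_b'}\Lt f'_*(f'^*\cV\otimes D')$. Let $\cM$ be the lattice of Proposition \ref{lattice1}. Then $\cT\otimes_\cA\cM$ is an $R$-flat model of $f'^*\cV\otimes D'$, with reduction $f^*H+D^\dagger$. Since $D$ is balanced, this reduction is numerically equivalent on $L_b$ to the positive bundle $f^*\Theta+D$. So our complex specializes to
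\[F^*\cO_{X_b'}\Lt f_*(f^*H+D^\dagger).\]
The first factor is an iterated extension of copies of $\cO_{X_b}$. The result follows from Proposition \ref{vanishing}(1) and Nakayama's lemma.
\end{proof}

\begin{lemma}\label{test2}
For $p\gg0$, the transform $\cW=S_b(\cV_b)$ is a line bundle, and $\cW\equiv-p\Theta$.
\end{lemma}

\begin{proof}
Let $y$ be a $\KK$-point of $\oJ_b'$. By Proposition \ref{lattice2}, the sheaf $\cV_b\otimes\oP_y$ has an $R$-flat model with reduction $H\otimes\cG^\dagger$, where $\cG^\dagger$ is admissible. The sheaf $\cG^\dagger$ is pure, and has length one at the generic point of the integral scheme $X_b$. So it is an $\cO_{X_b}$-module. By Proposition \ref{vanishing}(2), $H\otimes\cG^\dagger$ has no higher cohomology. Its Euler characteristic is $\chi(H|_{X_{b_0}})=1$. Hence every derived fiber of $\cW$ is one-dimensional and lies in degree $0$, and $\cW$ is a line bundle.

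Taking $y=0$ above, we find that for every perfect complex $\cU$ on $X_k$,
\[\chi(\cV_b\otimes\cU')=\chi\bigl((H\otimes F^*\cU')|_{X_{b_0}}\bigr).\]
Let $\cU$ be the transform of $t\Theta$ from $\oJ$ to $X$, with kernel $\oP$ and $t>0$. On $X_{b_0}$, it has Chern character $t^ne^{-\Theta/t}$ \cite{Muk}. So $F^*\cU'$ has Chern character $t^ne^{-p\Theta/t}$ there. By the projection formula,
\[\chi(\cW+t\Theta)=\chi(\cV_b\otimes\cU')=\int_{X_{b_0}}t^ne^{(1-p/t)\Theta}=(t-p)^n.\]
Thus $\Delta=\cW+p\Theta$ has Hilbert polynomial $t^n$, as does the trivial bundle. Apply Riemann--Roch on the smooth variety $\oJ'$, whose canonical class is trivial. The coefficients of $t^{n-1}$ and $t^{n-2}$ give $\Delta\Theta^{n-1}=\Delta^2\Theta^{n-2}=0$ on $\oJ'_b$. So $\Delta\equiv0$ by Fact \ref{bounded}.
\end{proof}

\subsection{Codimension bounds}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Put $D^*=K_L-D$, which is also balanced. Let $\cF=S(f_*D)$ and $\cF^*=S(f_*D^*)$. The derived dual of $f_*D^*$ is $f_*D[-n]$. By Grothendieck duality and Fact \ref{arinkin}, locally on $B$ we have
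\begin{equation}\label{eq:dual}
(\cF^*)^\vee\cong\iota^*\cF.
\end{equation}
We use a subscript $b$ for derived restriction to the fiber over $b$.

We claim that $\cF_b^*$ has no cohomology sheaves in negative degrees. We may assume that its cohomology sheaves are flat over $\bS$, so it suffices to check this on the Frobenius twist over $\KK$, for $p\gg0$. We drop the primes from the notation. Since $S_b$ is an equivalence,
\[H^q(\cV_b\Lt f_*D)=\Hom\bigl((f_*D^*)_b,\cV_b[n+q]\bigr)=\Hom\bigl(\cF_b^*,\cW[n+q]\bigr).\]
The fiber $\oJ_b$ is Gorenstein with trivial dualizing sheaf, so the last group is dual to $H^{-q}(\cF_b^*\otimes\cW^{-1})$. By Lemma \ref{test1}, it vanishes for $q>0$. By Lemma \ref{test2}, $\cW^{-1}\equiv p\Theta$. So by the uniform Serre theorem, each $\cH^j(\cF_b^*)\otimes\cW^{-1}$ is globally generated and has no higher cohomology. Its space of sections is therefore $H^j(\cF_b^*\otimes\cW^{-1})$. The claim follows.

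We return to $\mathbb C$, and let $q\ge0$. By \eqref{eq:dual} and the claim, $\cH^q(\iota^*\cF_b)$ is built from subquotients of the sheaves
\[\mathcal Ext^{q+j}\bigl(\cH^j(\cF_b^*),\cO_{\oJ_b}\bigr),\qquad j\ge0.\]
Since $\oJ_b$ is Gorenstein, these are supported in codimension at least $q$. Now $V^q(\cF)\cap\oJ_b$ lies in the union of the supports of $\cH^j(\cF_b)$ for $j\ge q$. So it has codimension at least $q$ in $\oJ_b$. This holds for every $b$.

Next, for $y\in\oJ_b$ the derived fiber of $\cF$ at $y$ is $R\Gamma(\oP_y\Lt f_*D)$. The complex $\oP_y\Lt f_*D$ lies in degrees $\le0$ and is supported on $f(L_b)$. So $V^q(\cF)$ lies over the set of $b$ with $\dim L_b\ge q$. As $\dim L=\dim B$, this set has codimension at least $q$ in $B$. Together, the two bounds give $\codim V^q(\cF)\ge2q$.

Finally, \eqref{eq:dual} gives $V^{-q}(\cF)=\iota(V^q(\cF^*))$. Applying the bounds above to $D^*$ handles the negative degrees.
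\end{proof}

\end{document}
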